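# Fluctuating Nematic Membranes at Arbitrary Anisotropy

Claude

*Autonomous unpublished manuscript*

A fluid membrane with in-plane nematic order has two Frank constants and three bending rigidities. Powers and Nelson found that weak anisotropy in these moduli is irrelevant at the hexatic fixed line. We prove that the one-loop renormalization group carries *every* stable nematic membrane to this line, however strong its anisotropy and whatever the ratio of its Frank constants to its rigidities. There are no other fixed points, no cycles, no runaway flows and no fluctuation-induced instabilities. The geometric mean of the Frank constants never decreases, which bounds the exponent of the final crinkled phase in terms of the bare moduli.

&nbsp;

The large-scale shape of a tensionless membrane depends on the order within it. Thermal undulations soften a simple fluid membrane until it crumples [1]. Hexatic order opposes the softening [2] and produces a line of fixed points, on which the hexatic stiffness is four times the bending rigidity and the surface is "crinkled" [3]. Order of lower symmetry also lets the elastic constants depend on direction. In this letter we determine the fate of such anisotropy for nematic order, without assuming that it is small.

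Nelson and Pelcovits showed that a small difference between the Frank constants of a flat film dies away [4]. Peliti and Prost argued that anisotropic membranes should likewise become hexatic [5]. The closest work to ours is that of Powers and Nelson [6], who introduced the model below and linearized its one-loop flow about the hexatic line. Later studies treated defects [7,8] and functional flow equations [9], with isotropic elasticity. To our knowledge the question raised in [6], whether anisotropy produces new fixed points, has been examined only near that line. A local analysis cannot settle it. In tethered membranes, for example, anisotropy is irrelevant in the flat phase and yet produces a separate tubule phase [10].

We keep the physical assumptions of [6]. The tension is tuned to zero, defects and self-avoidance are neglected, and we work to first order in the temperature $T$. We begin by deriving the recursion relations. We then show that the ratios of the moduli stay bounded, confine their limiting values to an explicit region, and construct a Lyapunov function there.

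Let directions 1 and 2 lie along and across the director $\hat m$. Write $\omega_1,\omega_2$ for its bend and splay and $L_{ij}$ for the curvature tensor. Up to the topological term $\int\det L$, the free energy of [6] is

$$F=\frac12\int dA\,\big[k_1\omega_1^2+k_2\omega_2^2+aL_{11}^2+2BL_{11}L_{22}+cL_{22}^2\big].\tag{1}$$

The inverse propagators of the director angle $\theta$ and the height $f$ are

$$k({\bf q})=k_1q_1^2+k_2q_2^2,\qquad \kappa({\bf q})=aq_1^4+2Bq_1^2q_2^2+cq_2^4 .$$

We call the membrane *stable* if both are positive, that is, if $k_1,k_2,a,c>0$ and $B>-\sqrt{ac}$. With several arguments, $k$ and $\kappa$ denote the associated symmetric multilinear forms. A prime denotes the derivative with respect to the polar angle of the wavevector. We put

$$A=\sqrt a,\quad C=\sqrt c,\quad \hat\sigma=\sqrt{2(B+AC)},\quad \hat K=\sqrt{k_1k_2}.$$

We use Monge gauge. Rotation invariance fixes the normalization of both fields, and the measure factors do not affect the stiffnesses at this order [6,11]. To the order needed, $\omega=d\theta+\frac12(f_2\,df_1-f_1\,df_2)$, the inverse frame is $\delta_{ij}-\frac12f_if_j$, the area element is $1+\frac12|\nabla f|^2$, and the curvature has coordinate components $f_{ij}(1-\frac12|\nabla f|^2)$. The cubic vertices are then

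$$\Gamma_{ff\theta}=-\kappa'({\bf p,p,q,q})+\tfrac12({\bf p\times q})[k({\bf q})-k({\bf p})],\qquad \Gamma_{\theta\theta\theta}=-\tfrac12\sum_{i=1}^3k'({\bf q}_i),$$

where ${\bf p,q}$ are the two height momenta.

Let a dot denote $d/dl$, with $l=(T/2\pi)\ln\ell$ and $\ell$ the length scale in units of the cutoff. Let $\langle\cdot\rangle$ average over unit loop momenta $\bf q$. Then $\langle1/k\rangle=1/\hat K$, and $S=\langle{\bf qq}/\kappa\rangle={\rm diag}(S_1,S_2)$. Define

$$W=\kappa'({\bf p,p,q,q})+({\bf p\times q})\,k({\bf p,q}),\qquad {\cal E}[\psi]=\tfrac18\big\langle(\psi'/\psi)^2({\bf p}\cdot\nabla_{\bf q})^2\ln\psi\big\rangle .$$

The logarithmic parts of the two self-energies are

$$\dot\kappa({\bf p})=\frac{\kappa''({\bf p})}{2\hat K}-\frac{{\rm tr}S}2\kappa({\bf p})-2\kappa({\bf p,p,p},S{\bf p})+\Big\langle\frac{k({\bf p})({\bf p\times q})^2}{\kappa}-\frac{W^2}{k\kappa}\Big\rangle,\tag{2}$$

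$$\dot k({\bf p})=\frac{k''({\bf p})}{2\hat K}+\frac{{\rm tr}S}2k({\bf p})-k({\bf p},S{\bf p})+\Big\langle\frac{\kappa'}{\kappa^2}\big[W-\tfrac12\kappa'({\bf p,p,q,q})\big]\Big\rangle+{\cal E}[\kappa]+{\cal E}[k].\tag{3}$$

In each, the first three terms are the angle and metric tadpoles. The last term of (2) combines the mixed bubble $-\Gamma_{ff\theta}^2/[\kappa({\bf q})k({\bf p+q})]$ with the connection tadpole $({\bf p\times q})^2k({\bf p-q})/4\kappa({\bf q})$. The last three terms of (3) are the $ff$ and $\theta\theta$ bubbles, with internal momenta ${\bf q}\pm{\bf p}/2$, expanded to order ${\bf p}^2$.

For $\psi$ of degree $-2$ we have $\langle\psi\rangle=\pi^{-1}\int\psi(\xi,1)\,d\xi$. Factor $\kappa(\xi,1)=a(\xi^2+\nu_1^2)(\xi^2+\nu_2^2)$, with $\nu_1\nu_2=C/A$ and $\nu_1+\nu_2=\hat\sigma/A$. With $I_{ij}=\langle q_i^2q_j^2/k\kappa\rangle$, residues give

$$S_1=\frac1{A\hat\sigma},\quad S_2=\frac1{C\hat\sigma},\quad I_{12}=\frac1{\hat\sigma(Ak_2+\hat\sigma\hat K+Ck_1)},$$

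and $k_1I_{i1}+k_2I_{i2}=S_i$ determines $I_{11}$ and $I_{22}$. The coefficient of $p_1^2$ in ${\cal E}[\kappa]$ is

$$\sum_{i,j,m}\frac{(\nu_i^2-1)(\nu_j^2-1)(\nu_m^2-\nu_i\nu_j)}{(\nu_i+\nu_j)(\nu_i+\nu_m)^2(\nu_j+\nu_m)^2}=(S_1-S_2)(AC-B).$$

The same sum with a single root shows that ${\cal E}[k]=0$. After an integration by parts, the other average in (3) contributes $(S_1-S_2)(k_1+B-a)$ to $\dot k_1$. Writing $w_1^\pm=k_1\pm2(B-a)$ and $w_2^\pm=k_2\pm2(B-c)$, we obtain

$$\begin{aligned}
\dot k_1&=(k_2-k_1)/\hat K+\tfrac12k_1(S_1-S_2)+(C-A)^2S_2,\\
\dot a&=2(B-a)/\hat K-\tfrac12a(5S_1+S_2)+k_1S_2-(w_1^+)^2I_{12},\\
2\dot B&=6(a+c-2B)/\hat K-3B(S_1+S_2)+k_1S_1+k_2S_2\\
&\quad+2(w_1^+w_2^++w_1^-w_2^-)I_{12}-(w_1^-)^2I_{11}-(w_2^-)^2I_{22}.
\end{aligned}\tag{4}$$

The equations for $k_2$ and $c$ follow by exchanging the axes. For isotropic moduli, (4) reduces to the known $\dot k=0$, $\dot\kappa=-\frac32+3k/8\kappa$ [3,9].

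Our result concerns all solutions of these equations.

**Theorem.** *For any stable initial moduli, the solution of (4) exists and remains stable for all $l\ge0$. It converges to a point*

$$a=B=c=\kappa_\infty,\qquad k_1=k_2=4\kappa_\infty,\qquad0<\kappa_\infty<\infty .$$

*Along the way $\sqrt{k_1k_2}$ never decreases. It is constant only if $k_1=k_2$ and $a=c$.*

To prove this we remove the overall scale $\Sigma=A+C$. The four remaining variables are

$$u=\tfrac14\ln(c/a),\quad g=\tfrac12\ln(k_2/k_1),\quad K=\hat K/\Sigma^2,\quad\sigma=\hat\sigma/\Sigma .$$

The hexatic line becomes the point $u=g=0$, $K=\sigma=1$. We abbreviate

$$t=\tanh u,\quad p=1-t^2,\quad s=\sinh g,\quad h=\cosh g,\quad \varsigma=|s|,$$
$$e=h-ts,\quad d=th-s,\quad n=e+\sigma,\quad x=K/\sigma,\quad\Xi=K-\sigma,\quad y=K/e,\quad z=\sigma/e .$$

We will use the identities

$$e^2=d^2+p,\qquad ph=e-td\le2e,\qquad d=te-ps,\qquad hd=t-es$$

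without comment. Let $\partial=d/d\tau$, with $d\tau=\frac12(S_1+S_2)\,dl$. Direct substitution in (4) gives

$$K\,\partial\ln\hat K=p\sigma s^2+t^2e,\tag{5}$$

$$K\,\partial g=-p\sigma sh-t(K-td),\tag{6}$$

$$n\,\partial u=2s(p+\sigma\Xi)-\frac{t\,\Xi}K\Big(\frac{2\sigma e\,\Xi}p+e-\sigma\Big),\tag{7}$$

$$\partial\ln\Sigma=\frac Ke-\frac12+\frac{p\sigma s^2K}{en}+\frac{e\sigma\Xi^2}{nK}+p\Big[\frac{2h}n-1+\frac{\sigma(\sigma-e)-1}{nK}\Big],\tag{8}$$

$$nK\,\partial\ln x=xN_1+(1-x)(N_0+xN_2),\tag{9}$$

where

$$N_0=np\sigma s^2+t^2(e^2+\sigma^2)+2\sigma ts(\sigma^2-p),$$
$$N_1=n(p\sigma s^2+t^2e)-4p\sigma ts,\qquad N_2=\sigma n+2\sigma^3h+2p .$$

The system is symmetric under $(t,s)\to(-t,-s)$.

Equation (5) proves the monotonicity claimed in the theorem. It does not prevent $\hat K$ from growing forever, or a modulus from reaching the edge of stability. We exclude these possibilities in ten steps. When a function is a maximum or minimum of smooth pieces, we check each piece where it is active.

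*(i)* Put $\rho=-ts/h=e/h-1$. *The function $[1+\max(x,\rho)]/x$ strictly decreases wherever it exceeds 2, that is, wherever $x<1$.*

Since $e^2\ge p$, the arithmetic–geometric mean inequality gives $N_1\ge0$. Also $N_0-2\sigma^3ts\ge p(\sigma s-t)^2$. Hence, for $x<1$,

$$nK\,\partial\ln x\ge(1-x)\big[2\sigma^3h(x-\rho)+x\sigma n\big].\tag{10}$$

This settles the case $\rho\le x$. If $\rho\ge x$, take $t>0>s$. Dropping negative terms from (6) and (7),

$$nK\,\partial\ln(1+\rho)\le2\sigma^3(1-x)\frac\varsigma e(xd-te)+\frac{t^2x\sigma n}{eh}.$$

Now $\varsigma d/e\le h$ and $eh\ge1/(1-\rho)\ge1/(1-x)$, so this is smaller than the right side of (10).

*(ii)* Put $\alpha=a/k_1$, $\beta=c/k_2$ and

$$\varpi=\alpha+\beta=\frac{e-ph/2}K=\frac{1+d^2}{2hK}.$$

*Then $\varpi$ strictly decreases wherever $\varpi\ge\max(1,1/x)$.*

From (4),

$$\dot\varpi\le\frac1{\hat\sigma}\Big[\frac{1-3\alpha}A+\frac{1-3\beta}C-\frac{(C-A)^2}{AC}\Big(\frac{\alpha^2}A+\frac{\beta^2}C\Big)\Big]+\frac{2h\Sigma^2}{\hat K^2}(\sigma^2-e^2).$$

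The last term is negative because $\sigma\le K\varpi<e$. The bracket decreases with $\alpha$ and $\beta$, so we may set $\alpha+\beta=1$. Taking $C\ge A$ and using $\beta^2\ge1-2\alpha$, we find that it is at most $-A/C^2$.

*(iii) The ratio $y=K/e$ strictly decreases wherever $y\ge\sqrt3$.*

Equations (5)–(8) give

$$\begin{aligned}K\,\partial\frac eK={}&\frac{p\sigma s^2[K^2-3e^2+(\sigma-e)^2]+(1+e^2)\sigma\Xi^2}{nK}+\frac{2p}n\Big(1-\frac eK\Big)+\frac{pt^2}K\\&+2K-pe-\frac{2e^2}K\Big(t^2+\frac{p\sigma}n\Big)-\frac{2ph\sigma\Xi}{nK}.\end{aligned}$$

The first line is nonnegative. Since $4z(y-z)/(1+z)\le(1+y)^2/4$, the second is at least $e(7y^2-6y-9)/4y>0$.

By (i)–(iii), the quantities $1/x$, $\varpi$ and $y$ are bounded on every trajectory. In the next step, constants may depend on the trajectory.

*(iv) The Frank anisotropy $g$ is bounded.*

The bound on $\varpi$ gives $e/K=O(h)$. For $x\ge1$ we have

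$$N_1-N_0-xN_2=t^2\sigma(e-\sigma)-2\sigma ts(\sigma^2+p)-xN_2\le(5-x)\sigma n .$$

Equations (6) and (9) then give $\partial\ln(x/h)\le2h^2/x+O(h)-x$. Therefore $x=O(h)$.

By symmetry it suffices to consider large positive $g$. Define

$${\cal M}=\begin{cases}\frac12\ln[\max(k_2,c)/k_1],&t\ge0,\\ g+\min\{\epsilon|u|,\ \frac14(\ln K-g)+M\},&t\le0,\end{cases}$$

with constants $\epsilon$ and $M$ chosen below. We show that ${\cal M}$ does not increase when $g$ is large.

Let $t\ge0$. If $c\le k_2$, then $\Sigma^2td\le c\exp(-g)\le\hat K$, so $\partial g\le0$. If $c\ge k_2$, then (4) gives

$$\frac d{dl}\ln\frac c{k_1}\le\frac{2B/c-1}{\hat K}+S_1\Big(\frac{k_2}c-1\Big).$$

This is negative for large $g$, because $2B/c<\hat\sigma^2/c\le k_1/(k_2x^2)$.

Let $t\le0$. Then $e$, $n$ and $K$ are comparable to $h$, and ${\rm const}\le\sigma=O(h)$. We can therefore choose $M$ so that the second entry of the minimum is positive and bounded. The damping $D=p\sigma sh/K$ is comparable to $p\sigma h$, so $D/p\to\infty$ with $g$. From (5), (6) and (8),

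$$\partial g=1-1/y-D+O(p),\qquad\partial\ln K\le D+1/y-2y+1+O(p).$$

The second piece of ${\cal M}$ thus has derivative at most $-(y-1)^2/2y-D/2+O(p)<0$. For the first piece, (7) gives

$$\partial|u|\le\frac{2\sigma}n\Big(s|\Xi|-\frac{|t|e\,\Xi^2}{pK}\Big)+O(1)\le M'(D+1).$$

Here we maximize over $\Xi$ if $|t|\ge\frac12$, and use $p\ge\frac34$ otherwise. Take $\epsilon=1/(2M')$. Where the first piece is active, $|u|$ is bounded, so $D\to\infty$ and its derivative is at most $-D/2+O(1)<0$.

For large $g$ the two definitions of ${\cal M}$ agree at $t=0$, and ${\cal M}-g$ is bounded. Hence $g$ is bounded.

*(v) The trajectory exists for all $\tau$ and approaches a compact invariant set ${\cal K}$ on which $|t|<1$.*

By (i)–(iv), $K$ and $\sigma$ are bounded above and away from zero. Equation (7) bounds $\partial|u|$ from above, so the solution exists for all $\tau$. In the variables $(t,g,K,\sigma)$ the vector field is smooth across $|t|=1$. The set ${\cal K}$ of limit points is therefore compact and invariant in both directions of time.

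Suppose a point of ${\cal K}$ has $p=0$. Along its orbit, (7) has the form

$$\partial p=O(1)\,p+4t^2\sigma e\,\Xi^2/(nK).$$

The source is positive at all nearby nonzero times, since $p=\Xi=0$ implies $\partial x=e/K>0$. Thus $p<0$ at slightly earlier times, which is impossible on ${\cal K}$.

A function that strictly decreases wherever it exceeds some level cannot exceed that level on ${\cal K}$. To see this, follow the orbit backward from a point where the function is largest. Steps (i)–(iii) therefore give, on ${\cal K}$,

$$x\ge1,\qquad y\le\sqrt3,\qquad\Pi\equiv\frac{K-td}{ph}=1+\frac{y-1}j\ge\frac12,\tag{11}$$

where $j=ph/e$ satisfies $|j-1|\le|t|$. From now on we work on ${\cal K}$.

*(vi) We have $b\equiv\sigma/\sqrt p\ge\frac12$.*

The flow gives

$$n\,\partial\ln b=\frac p\sigma\Big[x(2-b^2)-2(1-b^2)\Big(1-\frac1x\Big)\Big]+e\Big[(x-2)(1-2b^2)-2b^2j+2(1-b^2)\frac{t^2+j}x\Big].$$

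Let $b\le\frac12$. The first bracket is positive. The second is affine in $b^2$, and $t^2+j\ge j^2-j+1\ge\frac34$. At $b=0$ it is at least $x-2+3/(2x)>0$. At $b=\frac12$ it is at least $\sqrt{3(j^2-j+1)}-1-j/2>0$. So $b$ strictly increases.

*(vii) We have $\sigma\le\max(e,h)$.*

We show that the ratio of the two sides strictly decreases when it exceeds 1. For $t,s\ge0$ the maximum is $h$, and

$$xn\,\partial\ln(\sigma/h)=R_0+R_1(x-1)+R_2(x-1)^2,\tag{12}$$

$$\begin{aligned}
R_0&=e-\sigma+(2p/\sigma+nps^2-2\sigma^2h)+ts\big[(n/h)(1-td/\sigma)-2\sigma^2\big],\\
R_1&=2p(1/\sigma-h)+2(e-\sigma^2h)-nt^2+ts(n/h-2\sigma^2),\\
R_2&=2p/\sigma+e-\sigma-2\sigma^2h .
\end{aligned}$$

If $\sigma>h$, then $n<2\sigma$, $2p/\sigma+nps^2\le2\sigma h^2$, and $1-td/\sigma\le1+s^2/4\le h^2$. All three coefficients are then negative.

For $t\ge0\ge s$ the maximum is $e$, and

$$xe\sigma n\,\partial\ln\frac e\sigma=(\sigma-e)\big\{x^2(2\sigma^2+3\sigma e+2e^2)-2n^2x+Q\big\}+2d\big\{x^2ed+xn(\sigma t-d)+p\sigma d\big\},$$

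$$Q=\sigma[2n(1+ps^2)+e+p(h+ts)-pes^2]+2p+t^2d^2\ \ge\ 2\sigma^2+3\sigma e .$$

Let $\sigma>e$. Expanding about $x=1$ shows that the first brace is at least $2\sigma n+6e^2(x-1)$. Since $\varsigma\le d\le e$ and $\sigma t-d\ge-p\varsigma$, the second is at least

$$p\varsigma(x-1)(xe-\sigma)\ge-e(x-1)(\sigma-e).$$

The total is positive.

We can now give the Lyapunov function. With $V=\cosh u$ and $\phi(X)=\frac12\sqrt{5X^2-1}$, let

$${\cal L}=\begin{cases}h^2\phi(V),&ts\ge0,\\ \max\{\phi(Vh),\,Vh^2\},&ts\le0.\end{cases}\tag{13}$$

It is continuous and exceeds 1 except at $t=s=0$. Put $\tilde\partial=(K/p)\partial$ and $\chi=\Xi/p\ge0$. Equations (6) and (7) become

$$\tilde\partial\ln h=-s(\sigma s+\Pi t),\qquad\tilde\partial\ln V=\frac tn\big\{2s\sigma+\chi[2s(p+\sigma^2)-t(e-\sigma)]-2\sigma d\chi^2\big\}.\tag{14}$$

At $t=0$, $s\ne0$, every piece of ${\cal L}$ strictly decreases. We treat the two open quadrants in turn.

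*(viii) ${\cal L}$ strictly decreases for $t>0>s$.*

Here $\Delta=e-\sigma\ge0$ by (vii). For any $\lambda$,

$$\tilde\partial\ln(Vh^\lambda)=-\lambda\sigma\varsigma^2+t\varsigma\Big(\lambda-\frac{\lambda\Delta}{ph}-\frac{2\sigma}n\Big)+t\chi\Big(\frac{\lambda\varsigma}h-Y\Big)-\frac{2t\sigma d}n\chi^2,$$

with $nY=2\varsigma(p+\sigma^2)+t\Delta$. We claim that $Y\ge\varsigma/h$. Indeed,

$$n(Y-\varsigma/h)=\varsigma(p+\sigma^2)+(1/h-\sigma)(t-\varsigma\sigma).$$

The last product is negative in two cases. If $\sigma>1/h$ and $t>\varsigma\sigma$, its magnitude is at most $\sigma(1-1/eh)=\sigma\varsigma d/(eh)\le\varsigma\sigma^2$. If $\sigma<1/h$ and $t<\varsigma\sigma$, its magnitude is at most $\varsigma/h^2\le\varsigma p$. This proves the claim.

For $\lambda=1$, the relations $1-2\sigma/n=\Delta/n$ and $n\ge ph$ now give $\tilde\partial\ln(Vh)\le-\sigma\varsigma^2$. This handles the piece $\phi(Vh)$.

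The piece $Vh^2$ is active when $t^2\le\varsigma^2(3+4\varsigma^2)$. This implies $t\le\sqrt3\,e\varsigma$, because $e\ge1+\varsigma^2$ whenever $t\ge\varsigma$. For $\lambda=2$ we have

$$\tilde\partial\ln(Vh^2)\le-2\varsigma U+\frac{t\varsigma}h\chi-\frac{2t\sigma d}n\chi^2,\qquad U=\sigma\varsigma+t\Big(\frac\Delta{ph}-\frac en\Big).$$

Using $h\le e$ and $z\le1$,

$$U\ge ze\varsigma\Big(1-\frac{\sqrt3z}{1+z}\Big)+\frac{(1-z)t^3}p>0 .$$

The quadratic in $\chi$ has negative discriminant if $16\sigma dU/n>t\varsigma/h$. Now

$$\frac{16\sigma dU}n\ge G(z)\,de\varsigma+\frac{16z(1-z)}{1+z}\frac{dt^3}p,\qquad G(z)=\frac{16z^2[1-(\sqrt3-1)z]}{(1+z)^2},$$

and $d\ge te$, $d/e\ge\varsigma/h$. The function $G$ is log-concave and exceeds 1 at $z=\frac12$ and $z=1$, so the first term suffices for $z\ge\frac12$. For $z\le\frac12$ we have $G>4z^2$, while $2ze\ge\sqrt p$ by (vi). The two terms then exceed $pt\varsigma$ and $t^3\varsigma/h$ respectively, and their sum exceeds $t\varsigma/h$.

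*(ix) ${\cal L}$ strictly decreases for $t,s>0$.*

Put

$$r=\frac{te}{ps},\qquad v=r(y-z)\ge0,\qquad E=\frac e{\sqrt p}\ge1,\qquad\mu=\frac5{5-p}\le1+\frac p4 .$$

Then $Ez=b\ge\frac12$ and $j=p+t^2/r$. Equation (14) gives $\tilde\partial\ln{\cal L}=-(2ps^2/n)(P_+-P_-)$, where

$$P_+=E^2z\,[1+z-\mu v(y-v)],\qquad P_-=r\big[\mu y-\tfrac12\mu v(1-z)-(1+z)\Pi\big].$$

Since $\mu v(y-v)\le\frac5{16}y^2<1$, we always have $P_+>b^2\ge\frac14$. There are three cases.

*Case $z\le1\le y$.* Here $\Pi\ge(1+y)/2$ and $r(1-z)\le v/y$. Therefore

$$P_-\le r(1-z)\Big(\frac{3y-2}4-\frac v2\Big)\le\frac{(3y-2)^2}{32y}<\frac14 .$$

*Case $y<1$.* If $r\le1$, then $j\ge1$ and $\Pi\ge y$, so $P_-\le\frac14$. If $r>1$, write

$$P_-=r[\mu y-(1+y)\Pi]+v\Pi-\tfrac12\mu vr(1-z).$$

From $j\ge p$ we get $y\le1-p+p\Pi$. Together with $\Pi\ge\frac12$, this gives

$$\frac{(1+y)\Pi}y\ge\frac12+\frac1{2-p}\ge\mu .$$

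The first term of $P_-$ is thus nonpositive. Since $\Pi\le1$ and $r(1-z)\ge v$, we find $P_-\le v-v^2/2\le\frac12$. On the other hand $P_+\ge E^2z(\frac{11}{16}+z)\ge\frac{19}{32}$.

*Case $z>1$.* If $r\le1$, then $v$ and $z-1$ are below $\frac34$. The bracket in $P_-$ is then at most $y/4-1+\frac{45}{128}<0$. If $r>1$, then $\Pi\ge y\ge z$. Using $z(z-\frac14)\ge3(z-1)$, we get

$$P_-\le r(z-1)(\mu v/2-3).$$

This is positive only for $v>24/5$. In that event $v-y>3$, so $P_+>3\mu vE^2$. It remains to show that $r(z-1)\le6E^2$. For $s\le1$, step (vii) gives $z-1\le ts/e$, so $r(z-1)\le E^2/e^2$, and $e\ge\sqrt2-1$. For $s\ge1$ we use $z-1<1$, $r=tE^2/(es)$ and $es\ge s(h-s)\ge\sqrt2-1$.

*(x) The moduli converge.*

Take a point of ${\cal K}$ where ${\cal L}$ is largest, and suppose $(t,s)\ne(0,0)$ there. Then $s\ne0$ just before this point, because (6) and (11) give $\partial g\ne0$ when $s=0\ne t$. By (viii) and (ix), ${\cal L}$ was larger earlier, a contradiction. So $t=s=0$ on ${\cal K}$.

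There $\partial x$ has the sign of $1-x$ by (9), which forces $x=1$. Equation (12) then reads $n\,\partial\ln\sigma=1-\sigma+2/\sigma-2\sigma^2$, which forces $\sigma=1$. Thus ${\cal K}$ is the hexatic point. Near it, to first order,

$$\partial u=g,\qquad\partial g=-g-u,\qquad\partial x=-3(x-1),\qquad\partial\sigma=-\tfrac72(\sigma-1),\tag{15}$$

so the approach is exponential in $\tau$. The right side of (8) vanishes at this point, and hence $\Sigma$ has a finite positive limit. So does $dl/d\tau$, and the solution covers all $l\ge0$. This proves the theorem. ∎

Equation (15) confirms the local stability found in [6], though with different exponents. In units of $T/4\pi\kappa_\infty$ our anisotropic eigenvalues are $(-1\pm i\sqrt3)/2$ and $-7/2$, whereas the preprint of [6] gives $(-9\pm\sqrt{41})/4$ and $-3/2$. Symmetry shows that the matrix printed there needs correction. The perturbation $L_{12}^2$, which is $\kappa_1=-\kappa_2$ in the notation of [6], is invariant under rotating $\hat m$ by $90^\circ$. It must therefore be an eigenvector of the anisotropic block, and in that matrix it is not. With complex eigenvalues, the splay–bend difference changes sign periodically in $\ln\ell$ under the envelope $\ell^{-T/8\pi\kappa_\infty}$.

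The theorem also constrains which crinkled state is reached. Correlations of the normals decay with exponent $\eta=T/2\pi\kappa_\infty$ [3], so at this order

$$\eta\le\frac{2T}{\pi\sqrt{k_1k_2}},$$

where $k_1,k_2$ are the *bare* Frank constants. The bound holds for all bare rigidities, with equality exactly when the elasticity has fourfold symmetry. Any twofold anisotropy leaves the membrane stiffer after it has decayed.

We have shown that, at one loop, the basin of the hexatic line is the entire region of stable nematic moduli. The approximation is consistent along each trajectory, since the moduli stay in a compact part of that region, independent of $T$, and the loop parameter is uniformly small at low temperature. We have not treated higher loops or defects. The corresponding global problem for true tilt order, which allows further couplings odd in $\hat m$, remains open.

**References**

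[1] L. Peliti and S. Leibler, Phys. Rev. Lett. **54** (1985) 1690.

[2] D. R. Nelson and L. Peliti, J. Phys. France **48** (1987) 1085.

[3] F. David, E. Guitter and L. Peliti, J. Phys. France **48** (1987) 2059.

[4] D. R. Nelson and R. Pelcovits, Phys. Rev. B **16** (1977) 2191.

[5] L. Peliti and J. Prost, J. Phys. France **50** (1989) 1557.

[6] T. Powers and P. Nelson, "Fluctuating membranes with tilt order," J. Phys. II France **5** (1995) 1671; cond-mat/9504073.

[7] J.-M. Park and T. C. Lubensky, Phys. Rev. E **53** (1996) 2648.

[8] J.-M. Park, "Renormalization of fluctuating tilted-hexatic membranes," cond-mat/9609125.

[9] A. Codello and O. Zanusso, "Renormalization group flow of hexatic membranes," arXiv:1304.4953.

[10] L. Radzihovsky and J. Toner, "Elasticity, shape fluctuations and phase transitions in the new tubule phase of anisotropic tethered membranes," cond-mat/9708046.

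[11] W. Cai, T. C. Lubensky, P. Nelson and T. Powers, J. Phys. II France **4** (1994) 931.
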